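\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bPhi}{\bar{\Phi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tv}[1]{\lVert#1\rVert_{\mathrm{TV}}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
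\newtheorem{remark}{Remark}

\begin{document}

\title[Arm-pull dynamics of Thompson sampling]{Arm-pull dynamics of Thompson sampling:\\ a short proof and a sharp tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent theorem of Han describes how often generalized Thompson sampling pulls each arm of a bandit. Suboptimal arms have asymptotically deterministic counts, while the proportions and noise sums of the optimal arms converge to the unique invariant law of a degenerate stochastic differential equation (SDE).

We give a short, self-contained proof. For suboptimal arms, we count three kinds of rounds. For optimal arms, a coupling near a single point yields stationarity, uniqueness and convergence together. Neither H\"ormander's theorem nor the support theorem is used.

The proof also shows that, with several optimal arms, the original statement needs one more hypothesis: the upper quantiles of the sampling distribution must pass Kolmogorov's integral test. Gaussian, exponential and Weibull tails pass it. When the test fails, we prove that the SDE has no invariant law. Our proof therefore covers every case in which the theorem is true.
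\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivating questions}

Consider a bandit with $K$ arms and mean rewards $\mu=(\mu_a)_{a\in[K]}$. Pulling arm $A_t$ in round $t$ yields
\[
R_t\equiv\mu_{A_t}+\sigma\xi_t,
\]
where $\sigma>0$ and the $\xi_t$ are i.i.d. Let $\mu_\ast\equiv\max_a\mu_a$ and $\Delta_a\equiv\mu_\ast-\mu_a$. The arms split into the optimal ones, $\cA_0\equiv\{a:\Delta_a=0\}$, and the suboptimal ones, $\cA_+\equiv[K]\setminus\cA_0$. Put
\[
n_{a;t}\equiv\sum_{s\le t}\bm 1_{A_s=a},\qquad \bar n_{a;t}\equiv n_{a;t}+1,\qquad \bar\mu_{a;t}\equiv\frac1{\bar n_{a;t}}\sum_{s\le t}\bm 1_{A_s=a}R_s .
\]
The generalized form of Thompson sampling \cite{Tho33} studied in \cite{Han26} is the rule
\begin{equation}\label{eqn:ts}
A_t\in\operatorname*{arg\,max}_{a\in[K]}\Big\{\bar\mu_{a;t-1}+\frac{\sigma Z_{a;t}}{\sqrt{\bar n_{a;t-1}}}\Big\},
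\end{equation}
where the $Z_{a;t}$ are independent copies of a variable $\mathsf Z$, independent of the noise. Standard normal $\mathsf Z$ gives Gaussian Thompson sampling.

Classical inference for $\mu_a$ remains valid when the count $n_{a;T}$ is asymptotically deterministic \cite{LW82}. For Gaussian Thompson sampling, this is the case when the optimal arm is unique \cite{FG22}. Ties between optimal arms destroy this stability \cite{KZ21,HPK25}, and optimistic modifications of the algorithm restore it \cite{HPK25,YZ26}. Han \cite{Han26} identified the limits for \eqref{eqn:ts} itself, with any number of optimal arms. His is the only proof that we know of. It inverts an approximate Stieltjes integral for the suboptimal arms, and it uses Lie brackets, H\"ormander's theorem and the Stroock--Varadhan support theorem for the optimal arms.

\begin{question}\label{q:proof}
Do these limit theorems have a short and elementary proof?
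\end{question}

The limit theorem for optimal arms asserts in particular that each of them receives a positive fraction of the pulls. But if $\mathsf Z$ has a very light right tail, a run of bad rewards can exclude an arm for a very long time.

\begin{question}\label{q:scope}
For exactly which $\mathsf Z$ does the limit theorem for optimal arms hold?
\end{question}

\subsection{Precise arm-pull dynamics}

We answer both questions under the assumptions of \cite{Han26}. Let $z_t$ be the upper $1/t$-quantile of $\mathsf Z$.
\begin{itemize}
\item (\emph{Suboptimal arms}). Theorem \ref{thm:sub} gives $n_{a;T}/(\sigma z_T/\Delta_a)^2\to1$ in probability, uniformly in the noise law. This is \cite[Theorem 2.1]{Han26}.
\item (\emph{Optimal arms}). Theorem \ref{thm:opt} gives the existence and uniqueness of the invariant law, and convergence to it, provided that the optimal arm is unique or
\begin{equation}\label{cond:K}
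\int^\infty z_t\,e^{-z_t^2/2}\,\frac{\dd t}{t}<\infty.
\end{equation}
These are the conclusions of \cite[Proposition 2.6 and Theorem 2.7]{Han26}. They are stated there without \eqref{cond:K}, but Theorem \ref{thm:sharp} shows that they are false in all remaining cases.
\end{itemize}
Condition \eqref{cond:K} is Kolmogorov's test for $\sqrt t\,z_t$ to be an upper function of Brownian motion.

\subsection{Proof techniques}

For suboptimal arms we do not estimate selection probabilities or waiting times. We look only at the value of the winning index. It is noticeably below $\mu_\ast$ in a bounded number of rounds, by a comparison due to Agrawal and Goyal \cite{AG17}. It is noticeably above $\mu_\ast$ in $O(z_T^2)$ rounds, because each such round uses up a pull of an arm whose count is $O(z_T^2)$. The first fact gives the upper bound on $n_{a;T}$, and the second gives the lower bound.

For optimal arms we keep Han's logarithmic time scale. The diffusion approximation is standard and follows \cite{KW24,FG25}. We do not prove the strong Feller property or irreducibility. It is enough that transition laws overlap uniformly on compact sets, and for this we need only work near the symmetric point, where the Jacobian of the selection probabilities in the noise variables is a multiple of a projection. There an explicit feedback drift makes two solutions meet.

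Coupling by change of measure comes from \cite{ATW06}, the drift that blows up at the terminal time from Wang \cite{Wan11}, and a version for kinetic equations from \cite{GW12}. Our choice of coordinates is the backstepping device of control theory. To reach the symmetric point we favor one arm at a time, as in Han's control construction. The final contraction argument is that of Doeblin and Dobrushin; see \cite{Kul18}, and \cite{FQZ23} for its use with entrance laws.

This route also settles three points that the January 2026 version of \cite{Han26} leaves open.
\begin{enumerate}
\item H\"ormander's theorem is applied there in a form that needs smooth coefficients, whereas the assumptions give only $C^1$ coefficients. The coupling needs only $C^1$.
\item Subsequential limits are taken to be stationary in \cite[Section 8.3, Step 3]{Han26}, although their marginals at different times are limits along different sequences of horizons. Here stationarity follows from uniqueness.
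\item Positivity of the limiting proportions is used without proof in \cite[Section 8.3, Step 1]{Han26}. This is where \eqref{cond:K} enters.
\end{enumerate}

\subsection{Organization}

Section \ref{sec:main} states the results, and Section \ref{sec:inf} records their consequences for inference. Section \ref{sec:sub} contains the whole proof for suboptimal arms. Section \ref{sec:outline} reduces the theorem for optimal arms to three propositions, which are proved in Section \ref{sec:proofs}. Section \ref{sec:sharp} proves that \eqref{cond:K} is necessary, and is not needed for the limit theorems. Appendix \ref{sec:tools} states the classical tools that we quote.

\subsection{Notation}

We write $[n]\equiv\{1,\dots,n\}$, $\abs{\cdot}$ for the Euclidean norm, $\mathbf e_a$ for the coordinate vectors, and $\rightsquigarrow$ for weak convergence. For probability measures, $\tv{\nu-\nu'}\equiv\sup_A\abs{\nu(A)-\nu'(A)}$. The constant $C$ may change at each occurrence. We label the arms so that $\cA_0=[m]$.

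\section{Precise arm-pull dynamics}\label{sec:main}

\subsection{Assumptions}

Let $\Phi$ be the distribution function of $\mathsf Z$, and $\bPhi\equiv1-\Phi$. The following assumptions are those of \cite{Han26}. They are in force throughout the paper.

\begin{assumption}
The variables $\xi_t$ are i.i.d., with $\E\xi_1=0$ and $\E\xi_1^2=1$.
\end{assumption}

\begin{assumption}
\leavevmode
\begin{enumerate}
\item[(B1)] $0<\Phi<1$ on $\R$, and $\Phi$ has a bounded continuous derivative.
\item[(B2)] As $z\to\infty$, both $\Phi(-z)$ and $\bPhi(z)$ decay faster than every power of $z$, and $z^2\bPhi(cz)/\bPhi(z)\to0$ for each $c>1$.
\end{enumerate}
\end{assumption}

For $t>1$ let $z_t\equiv\inf\{z:\bPhi(z)\le1/t\}$. Then $\bPhi(z_t)=1/t$, $z_t\uparrow\infty$ and $z_t=t^{o(1)}$. Also $\E\abs{\mathsf Z}<\infty$.

\subsection{Suboptimal arms}

\begin{theorem}\label{thm:sub}
For each $\epsilon\in(0,1/2)$ there is $c_0=c_0(K,\mu,\sigma,\epsilon,\Phi)$ such that, for all $T\ge c_0$,
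\[
\Prob\Big(1-\epsilon\le\frac{n_{a;T}}{(\sigma z_T/\Delta_a)^2}\le1+\epsilon\ \text{ for all }a\in\cA_+\Big)\ge1-\epsilon.
\]
\end{theorem}

\begin{remark}
In \cite{Han26} the constant is listed as depending on $\mu$ only through the gaps. It must also depend on $\mu_\ast$, because the algorithm starts from $\bar\mu_{a;0}=0$. Indeed, if all means are shifted to $+\infty$ with $T$ fixed, then with probability tending to one the first arm chosen is chosen in every round.
\end{remark}

\subsection{Optimal arms}

For $(r,x)\in\mathcal O\equiv(0,\infty)^m\times\R^m$, let $p_a(r,x)$ be the probability that $a$ maximizes $x_b/r_b+\mathsf Z_b/\sqrt{r_b}$ over $b\in[m]$, where the $\mathsf Z_b$ are independent copies of $\mathsf Z$. That is,
\begin{equation}\label{def:p}
p_a(r,x)=\E\prod_{b\in[m]\setminus\{a\}}\Phi\Big[\sqrt{r_b}\Big(\frac{x_a}{r_a}-\frac{x_b}{r_b}+\frac{\mathsf Z}{\sqrt{r_a}}\Big)\Big].
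\end{equation}
Put $\Sigma\equiv\operatorname{diag}(\sqrt{p_1},\dots,\sqrt{p_m})$. With $B$ a standard Brownian motion in $\R^m$, Han's SDE is
\begin{equation}\label{def:sde}
\dd u=\big(p(u,w)-u\big)\,\dd s,\qquad \dd w=-\tfrac12w\,\dd s+\Sigma(u,w)\,\dd B.
\end{equation}
Its state space is $E_0\equiv\{(u,w)\in\mathcal O:\sum_au_a=1\}$. We check in Section \ref{subsec:natural} that it is well posed, and we write $(P_s)_{s\ge0}$ for its transition kernels. The statistic of interest is
\[
X_T\equiv\Big(\Big\{\frac{n_{a;T}}T\Big\}_{a\in[m]},\ \Big\{\frac1{\sqrt T}\sum_{t\le T}\bm1_{A_t=a}\xi_t\Big\}_{a\in[m]}\Big)\in\R^{2m}.
\]

\begin{theorem}\label{thm:opt}
Suppose that $m=1$ or that \eqref{cond:K} holds. Then $(P_s)$ has exactly one invariant probability measure $\mu_m^\ast$ on $E_0$, and $X_T\rightsquigarrow\mu^\ast_m$. Moreover $\mu_1^\ast=\delta_1\otimes\mathcal N(0,1)$.
\end{theorem}

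The hypothesis cannot be weakened.

\begin{theorem}\label{thm:sharp}
Suppose that $m\ge2$ and that \eqref{cond:K} fails. Then $(P_s)$ has no invariant probability measure on $E_0$, and $X_T$ does not converge weakly to any probability measure on $E_0$.
\end{theorem}

\begin{remark}
Suppose that $-\log\bPhi(z)\le e^{\gamma z^2}$ for some $\gamma\in(0,1/2)$ and all large $z$. Then $z_t^2\ge\gamma^{-1}\log\log t$ for large $t$, so \eqref{cond:K} holds. This includes every tail with $-\log\bPhi(z)\sim cz^\alpha$, which is the class of examples in \cite[(2.1)]{Han26}. In contrast, take a smooth positive density with a Gaussian left tail and with $\bPhi(z)=\exp(-e^{z^2})$ for large $z$. It satisfies (B1) and (B2), but $z_t^2=\log\log t$ for large $t$, and \eqref{cond:K} fails.
\end{remark}

\section{Application to adaptive inference}\label{sec:inf}

Call arm $a$ \emph{stable} if $n_{a;T}/n^\ast_T\to1$ in probability for some deterministic sequence $n_T^\ast$. Let $\hat\mu_{a;T}$ be the average reward of arm $a$ up to round $T$. We recover \cite[Corollary 2.9 and Theorem 3.2]{Han26}.

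\begin{corollary}
Suppose that $m=1$ or that \eqref{cond:K} holds. Suboptimal arms are stable, and optimal arms are stable exactly when $m=1$. With $(u,w)\sim\mu_m^\ast$,
\[
\frac{\sqrt{n_{a;T}}}{\sigma}\,(\hat\mu_{a;T}-\mu_a)\rightsquigarrow
\begin{cases}\mathcal N(0,1),&a\in\cA_+,\\ w_a/\sqrt{u_a},&a\in\cA_0.\end{cases}
\]
\end{corollary}

\begin{proof}
For $a\in\cA_+$, use Theorem \ref{thm:sub} and apply Lemma \ref{lem:anscombe} to the successive rewards of arm $a$. For $a\in\cA_0$, the limit follows from Theorem \ref{thm:opt} by continuous mapping, and stability is equivalent to $u_a$ being constant. By Lemma \ref{lem:steer} below and invariance, the law of $u$ charges every nonempty open subset of the simplex. So $u_a$ is constant if and only if $m=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

\subsection{Some further notation}

From now on $\sigma=1$, which amounts to replacing $\mu$ by $\mu/\sigma$. We draw the noise in advance: the $i$-th pull of arm $a$ receives $\xi_{a;i}$, where the \emph{stacks} $(\xi_{a;i})$ consist of independent copies of $\xi_1$. This does not change the law of $(A_t,\xi_t)_{t\ge1}$. For $k\ge1$ let
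\[
S_a(k)\equiv\sum_{i<k}\xi_{a;i}-\mu_a,\qquad G_a(k)\equiv\frac{S_a(k)}{\sqrt k}-\Delta_a\sqrt k.
\]
After subtracting $\mu_\ast$ in \eqref{eqn:ts}, round $t$ is won by the arm with the largest \emph{index}
\begin{equation}\label{def:index}
\theta_{a;t}\equiv\frac{G_a(k)+Z_{a;t}}{\sqrt k},\qquad k=\bar n_{a;t-1}.
\end{equation}
We call $k$ the \emph{level} of the arm. Each arm is pulled at most once at each level.

\subsection{Counting rounds}

We may assume $\cA_+\ne\emptyset$. In this proof, $C$ and the meaning of `$T$ large' depend only on $K,\mu,\epsilon,\Phi$. By Kolmogorov's maximal inequality on dyadic blocks, there is $M=M(K,\mu,\epsilon)$ such that, with probability at least $1-\epsilon/2$, we have $\abs{S_a(k)}\le Mk^{2/3}$ for all $a,k$. Condition on stacks with this property. An arm at level $k$ then satisfies
\begin{equation}\label{ineq:index}
\big|\theta_{a;t}+\Delta_a-Z_{a;t}/\sqrt k\big|\le Mk^{-1/3}.
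\end{equation}
Fix $\eta>0$ so small that, for all $a\in\cA_+$,
\[
2\eta<\Delta_a,\qquad\Big(\frac{\Delta_a}{\Delta_a-2\eta}\Big)^2\le1+\frac\epsilon2,\qquad\Big(\frac{\Delta_a}{\Delta_a+3\eta}\Big)^2\ge1-\epsilon.
\]
Call a round $t\le T$ \emph{low} if $\max_b\theta_{b;t}\le-\eta$, \emph{high} if $\max_b\theta_{b;t}>\eta$, and \emph{exceptional} if $\max_bZ_{b;t}>z_T$.

\smallskip\noindent(\textbf{Step 1}). \emph{Few rounds are low or exceptional.} The expected number of exceptional rounds is at most $KT\bPhi(z_T)=K$. Fix an optimal arm $o$. Given the past, let $q$ be the probability that $\theta_{o;t}\le-\eta$, and $\pi$ the probability that all other indices are at most $-\eta$. Round $t$ is low with probability $q\pi$, and it is won by $o$ with probability at least $(1-q)\pi$. If $o$ is at level $k$, then $q\le q_k\equiv\Phi(Mk^{1/6}-\eta\sqrt k)<1$. Hence
\[
\E\,\#\{\text{low rounds}\}\le\sum_{k\ge1}\frac{q_k}{1-q_k}\,\E\,\#\{\text{pulls of $o$ at level }k\}\le\sum_{k\ge1}\frac{q_k}{1-q_k},
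\]
which is finite by (B2). So, outside an event of probability $\epsilon/4$, at most $C$ rounds are low or exceptional. We work on this event.

\smallskip\noindent(\textbf{Step 2}). \emph{Upper bound.} Suppose that $a\in\cA_+$ wins, at level $k$, a round that is neither low nor exceptional. By \eqref{ineq:index}, $\Delta_a-\eta<z_T/\sqrt k+Mk^{-1/3}$. So $k\le(M/\eta)^3$ or $k\le z_T^2/(\Delta_a-2\eta)^2$. For $T$ large this gives
\[
n_{a;T}\le\frac{z_T^2}{(\Delta_a-2\eta)^2}+C\le(1+\epsilon)\frac{z_T^2}{\Delta_a^2}.
\]

\noindent(\textbf{Step 3}). \emph{Lower bound.} If any arm wins, at level $k$, a high round that is not exceptional, then $\eta<z_T/\sqrt k+Mk^{-1/3}$, and so $k\le Cz_T^2$. Therefore there are at most $C_1z_T^2$ high rounds, for some constant $C_1$.

Suppose that $a\in\cA_+$ has $n_{a;T}<z_T^2/(\Delta_a+3\eta)^2$, and let $c\equiv(\Delta_a+3\eta)/(\Delta_a+2\eta)>1$. For $T$ large, each level $k$ visited by $a$ satisfies $(\Delta_a+\eta)\sqrt k+Mk^{1/6}\le z_T/c$. By \eqref{ineq:index}, every round with $Z_{a;t}>z_T/c$ is then high. But $\#\{t\le T:Z_{a;t}>z_T/c\}$ is binomial with mean $\bPhi(z_T/c)/\bPhi(z_T)$, and this mean divided by $z_T^2$ tends to infinity by (B2). By Chebyshev's inequality, the binomial variable is at most $C_1z_T^2$ with probability at most $\epsilon/(4K)$, for $T$ large. A union bound over $a$ completes the proof.\qed

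\smallskip
Since $z_T^2=o(T)$, Theorem \ref{thm:sub} and bounded convergence give
\begin{equation}\label{eqn:negligible}
\E\sum_{a\in\cA_+}n_{a;T}=o(T).
\end{equation}

\section{Proof outline for Theorem \ref{thm:opt}}\label{sec:outline}

\subsection{The SDE in natural time}\label{subsec:natural}

The functions $p_a$ are positive, they sum to one, and $p(\lambda r,\sqrt\lambda x)=p(r,x)$ for $\lambda>0$. They are $C^1$ on $\mathcal O$, since the first derivatives of the integrand in \eqref{def:p} are continuous and locally bounded by $C(1+\abs{\mathsf Z})$. The substitution $r(t)=t\,u(\log t)$, $x(t)=\sqrt t\,w(\log t)$ turns \eqref{def:sde} into the equivalent equation
\begin{equation}\label{def:nat}
\dd r=p(Y)\,\dd t,\qquad\dd x=\Sigma(Y)\,\dd B,\qquad Y\equiv(r,x),
\end{equation}
with another Brownian motion $B$. Its coefficients are locally Lipschitz on $\mathcal O$. If $Y(1)\in E_0$, then each $r_a$ increases, $\sum_ar_a(t)=t$, and $x$ has total quadratic variation $t-1$. So $Y$ stays in a compact subset of $\mathcal O$ on bounded time intervals. Both equations therefore have unique global strong solutions, and $P_{\log t}(y,\cdot)$ is the law of $(r(t)/t,x(t)/\sqrt t)$ given $Y(1)=y$.

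\subsection{Three propositions}

The first proposition says that no optimal arm is starved. It is the only place in the proof where \eqref{cond:K} is used.

\begin{proposition}\label{prop:tight}
If $m=1$ or \eqref{cond:K} holds, then
\begin{equation}\label{cond:tight}
\lim_{\delta\downarrow0}\limsup_{T\to\infty}\Prob\Big(\min_{a\in[m]}n_{a;T}<\delta T\Big)=0.
\end{equation}
\end{proposition}

\begin{definition}
A \emph{tight entrance law} is a family $(\nu_s)_{s\in\R}$ of probability measures, tight on $E_0$, such that $\nu_sP_h=\nu_{s+h}$ for all $s\in\R$ and $h\ge0$.
\end{definition}

\begin{proposition}\label{prop:entrance}
Suppose that \eqref{cond:tight} holds. Every sequence of horizons $T\to\infty$ has a subsequence along which $X_T\rightsquigarrow\nu_0$, for some tight entrance law $(\nu_s)$.
\end{proposition}

\begin{proposition}\label{prop:overlap}
For each compact $\cC\subset E_0$ there are $h,\alpha>0$ such that
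\[
\tv{P_h(y,\cdot)-P_h(y',\cdot)}\le1-\alpha\quad\text{for all }y,y'\in\cC.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:opt}}\label{subsec:conclude}

We first show that there is at most one tight entrance law. Given two of them, the distance $d(s)\equiv\tv{\nu_s-\nu'_s}$ is nonincreasing in $s$. Suppose that $d\equiv\lim_{s\to-\infty}d(s)$ is positive. Choose a compact $\cC$ to which every $\nu_s$ and $\nu_s'$ gives mass at least $1-d/4$, and take $h,\alpha$ from Proposition \ref{prop:overlap}. In a maximal coupling of $\nu_s$ and $\nu'_s$, the two points differ with probability $d(s)$. With probability at least $d(s)-d/2$, they differ and both lie in $\cC$. Hence
\[
d(s+h)\le d(s)-\alpha\big(d(s)-d/2\big).
\]
Letting $s\to-\infty$ gives $d\le d-\alpha d/2$, a contradiction.

By Propositions \ref{prop:tight} and \ref{prop:entrance}, a tight entrance law $(\nu_s)$ exists. Each of its time shifts is also one, so $\nu_s\equiv\mu_m^\ast$ does not depend on $s$ and is invariant. Any invariant probability measure is a constant tight entrance law, so it equals $\mu_m^\ast$. By Proposition \ref{prop:entrance} again, every subsequence of $(X_T)$ has a further subsequence converging to $\mu_m^\ast$. Finally, for $m=1$ we have $u\equiv1$, and $w$ is an Ornstein--Uhlenbeck process that preserves $\mathcal N(0,1)$.\qed

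\section{Proofs for Section \ref{sec:outline}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:tight}}

An arm at level $k$ has a positive index with probability $\bPhi(-G_a(k))$. We first bound this quantity from below. The lemma is a backward version of the convergence half of Kolmogorov's test, whose usual form under a second moment is treated in \cite{Fel46,Ein89}. Write $\psi(z)\equiv ze^{-z^2/2}$, a function that decreases on $[1,\infty)$.

\begin{lemma}\label{lem:walk}
Suppose that \eqref{cond:K} holds, and let $a\in[m]$. For each $\epsilon>0$ there is $c>0$ such that, for all $T$,
\[
\Prob\Big(\bPhi(-G_a(k))\ge c\sqrt{k/T}\ \text{ for all }k\in[T]\Big)\ge1-\epsilon.
\]
\end{lemma}

\begin{proof}
Let $\gamma_n\equiv n^{-1/2}\big(\E(\abs{\xi_1}\wedge\sqrt n)^3+\abs{\mu_\ast}\big)$. Since $\sum_{i\ge0}2^{-i/2}(\abs\xi\wedge2^{i/2})^3\le C\xi^2$, we have $\sum_i\gamma_{2^i}<\infty$. We claim that, for all $n\ge1$ and $z\ge1$,
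\begin{equation}\label{ineq:block}
\Prob\Big(\min_{n\le k<2n}G_a(k)<-z\Big)\le C\big(\psi(z)+\gamma_n\big).
\end{equation}
It suffices to treat $z\le z^\ast\equiv\frac14\log(1/\gamma_n)$. Indeed, if $z^\ast<1$ the claim is trivial. If $z>z^\ast\ge1$, use the bound at $z^\ast$ and $\psi(z^\ast)\le Ce^{-4z^\ast}=C\gamma_n$.

So let $e^{4z}\gamma_n\le1$, and put $\eta_i\equiv(-\xi_{a;i})\wedge\sqrt n$. The truncation alters some term with $i<2n$ with probability at most $2\gamma_n$. Let $\lambda=\ell/\sqrt n$, where $\ell\in\{1,\dots,\lceil z\rceil\}$. We have $\E\eta_i\le0$, $\E\eta_i^2\le1$ and $\ell^3e^\ell/6\le e^{2\ell}\le e^{4z}$. The inequality $e^x\le1+x+x^2/2+(x\vee0)^3e^x/6$ then gives
\[
\E e^{\lambda\eta_i}\le1+\frac{\lambda^2}2+\frac{\ell^3e^\ell\gamma_n}{6n}\le\exp\Big(\frac{\lambda^2}2+\frac1n\Big).
\]
Thus $M^{(\ell)}_j\equiv\exp\big(\lambda\sum_{i\le j}\eta_i-j\lambda^2/2-j/n\big)$ is a supermartingale. Suppose that no term is altered and that $G_a(k)<-z$ for some $k\in[n,2n)$. The choice $\ell=\lceil z\sqrt{n/k}\rceil$ gives $\abs{\lambda\sqrt k-z}\le\sqrt2$. As $\lambda\abs{\mu_\ast}\le\ell\gamma_n\le1$,
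\[
\log M^{(\ell)}_{k-1}\ge\lambda z\sqrt k-k\lambda^2/2-3\ge z^2/2-4.
\]
The maximal inequality for these $\lceil z\rceil$ nonnegative supermartingales proves \eqref{ineq:block}.

Now let $2^I\le T<2^{I+1}$, and let $J$ be a large integer. For $i_0\le i\le I$, apply \eqref{ineq:block} with $n=2^i$ and $z=z_t$, where $t=2^{(J+I-i)/2}$. The total probability of failure is at most
\[
C\sum_{j\ge J}\psi(z_{2^{j/2}})+C\sum_{i\ge i_0}\gamma_{2^i}.
\]
By \eqref{cond:K} and monotonicity the first series converges. So the bound is below $\epsilon/2$ for suitable $J,i_0$ that do not depend on $T$. If no block fails, then for $2^i\le k<2^{i+1}$,
\[
\bPhi(-G_a(k))\ge2^{-(J+I-i)/2}\ge2^{-J/2}\sqrt{k/(2T)}.
\]
The levels $k<2^{i_0}$ contribute finitely many positive random variables, and are handled by decreasing $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
We show by induction on $j\in[m]$ that \eqref{cond:tight} holds with the $j$-th largest optimal count in place of the smallest. For $j=1$ this follows from \eqref{eqn:negligible}.

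Assume the claim for some $j<m$, and fix $\epsilon>0$. Choose $\delta>0$ such that, for large $T$, the $j$ leading optimal arms at time $T$ all have counts at least $\delta T$ with probability at least $1-\epsilon$. Let $\mathcal J$ be the set of the other optimal arms. Next choose $M$ such that, for large $T$, the following hold together with probability at least $1-\epsilon$:
\begin{enumerate}
\item $G_b(k)\le M$ for $b\in\cA_+$ and all $k$ (by the strong law of large numbers);
\item $G_b(k)\le M$ for $b\in[m]$ and $\delta T\le k\le2T$ (by Kolmogorov's inequality);
\item $\bPhi(-G_a(k))\ge M^{-1}\sqrt{k/T}$ for $a\in[m]$ and $k\le2T$ (by Lemma \ref{lem:walk}).
\end{enumerate}
Condition on the stacks and the first $T$ rounds, and suppose that both events occur. Let $N_t\equiv\sum_{a\in\mathcal J}\bar n_{a;t}$. Round $t+1$ is won by an arm of $\mathcal J$ whenever the most pulled arm of $\mathcal J$ has a positive index and no arm outside $\mathcal J$ does. For $T\le t<2T$, this has conditional probability at least
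\[
\Phi(-M)^KM^{-1}\sqrt{N_t/(mT)}\equiv c\sqrt{N_t/T}.
\]
Hence the expected number of $t\in[T,2T)$ with $N_t=k$ is at most $c^{-1}\sqrt{T/k}$. By Markov's inequality, the conditional probability that $N_{2T}\le\delta'T$ is at most
\[
\frac1T\sum_{k\le\delta'T}c^{-1}\sqrt{T/k}\le\frac{2\sqrt{\delta'}}c,
\]
which is below $\epsilon$ for small $\delta'$. So, with probability at least $1-3\epsilon$, there are $j+1$ optimal arms with counts at least $\min(\delta T,\delta'T/m-1)$ at time $2T$, and hence also at time $2T+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:entrance}}

For $a\in[m]$ and $t\ge0$, let
\[
r^T_a(t)\equiv\bar n_{a;\lfloor tT\rfloor}/T,\qquad x_a^T(t)\equiv S_a\big(Tr_a^T(t)\big)/\sqrt T,\qquad Y^T\equiv(r^T,x^T).
\]
Then $X_T-Y^T(1)\to0$. We have $\abs{r^T_a(t)-r_a^T(t')}\le\abs{t-t'}+1/T$, and $x^T_a$ is a rescaled random walk run with the clock $r_a^T$. By Donsker's theorem, $(Y^T)$ is tight in the Skorokhod space on $[0,\infty)$, with continuous limit points. Let $Y=(r,x)$ be a limit along a subsequence, and let $\nu_s$ be the law of $(e^{-s}r(e^s),e^{-s/2}x(e^s))$.

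By \eqref{eqn:negligible}, $\sum_ar_a(t)=t$. By Fatou's lemma, $\E\abs{x(t)}^2\le t$. By \eqref{cond:tight} and the portmanteau theorem, $\sup_{t>0}\Prob(\min_ar_a(t)<\delta t)\to0$ as $\delta\downarrow0$. So $(\nu_s)$ is tight on $E_0$, and almost surely $Y(t)\in\mathcal O$ for all $t>0$.

Given the first $j$ rounds, the probability that $a$ has the largest index \emph{among the optimal arms} in round $j+1$ is exactly $p_a(Y^T(j/T))$. This event differs from $\{A_{j+1}=a\}$ only when a suboptimal arm is pulled. The martingale variance bound and \eqref{eqn:negligible} therefore give $r^T(t)-\int_0^tp(Y^T)\to0$ in $L^1$. In the limit, $\dd r=p(Y)\,\dd t$ on $(0,\infty)$.

Since one arm is pulled per round, $x_a^T$ and $x_a^Tx_b^T-\bm1_{a=b}r_a^T$ are martingales. For fixed $t$, the variables $\abs{x^T(t)}^2$ are uniformly integrable. To see this, split the noise into a bounded centered part, whose contribution is bounded in $L^4$, and a centered part of arbitrarily small variance. Hence $x$ is a continuous martingale in the filtration of $Y$, with $\langle x_a,x_b\rangle=\bm1_{a=b}r_a$. By L\'evy's characterization, $\int\Sigma(Y)^{-1}\dd x$ is a Brownian motion on each interval $[t_0,\infty)$ with $t_0>0$. So $Y$ solves \eqref{def:nat} there, and uniqueness of solutions gives $\nu_sP_h=\nu_{s+h}$.\qed

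\subsection{Proof of Proposition \ref{prop:overlap}}

We bring both starting points near $y_\ast\equiv(m^{-1}\bm1,0)$ and couple them there.

\begin{lemma}\label{lem:steer}
Let $U\subset E_0$ be a neighborhood of a point $(q,0)\in E_0$, and let $\cC\subset E_0$ be compact. Then $\inf_{y\in\cC}P_h(y,U)>0$ for some $h>0$.
\end{lemma}

\begin{proof}
Let $H$ be large, $t_1\equiv1+H$ and $R\equiv2\sqrt H$. Solve \eqref{def:nat} from $Y(1)\in\cC$. Up to time $t_1$, the vector $r$ stays in a fixed compact subset of $(0,\infty)^m$. Choose $L$ so large that, for $r$ in this set and every $a$,
\[
\abs{x-L\mathbf e_a}\le R\quad\Longrightarrow\quad p_a(r,x)\ge1-1/H.
\]
Cut $[1,t_1]$ into consecutive intervals of lengths $q_aH$, and let $I_a$ be the $a$-th one with a unit piece removed at each end. Let $g$ be the piecewise linear path with $g(1)=x(1)$, $g=L\mathbf e_a$ on $I_a$, and $g(t_1)=0$. Put $D\equiv x-g$, and let $\zeta$ be the first time that $\abs D=R$.

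The process $\beta\equiv\Sigma(Y)^{-1}(\dot g-D)\bm1_{t<\zeta}$ is bounded on $[1,t_1]$, uniformly over $Y(1)\in\cC$. Under the measure $\Q$ of Lemma \ref{lem:girsanov}, $D$ has drift $-D$ before $\zeta$. Since $\sum_ap_a=1$,
\[
\dd\abs D^2=(1-2\abs D^2)\,\dd t+\dd(\text{$\Q$-martingale}),\qquad t<\zeta.
\]
Optional stopping applied to $\abs D^2$ and to $e^{2t}\abs D^2$ gives
\[
\Q(\zeta\le t_1)\le H/R^2=1/4,\qquad\E_\Q\big[\abs{D(t_1)}^2\bm1_{\zeta>t_1}\big]\le1/2.
\]
So $F\equiv\{\zeta>t_1,\ \abs{D(t_1)}\le2\}$ has $\Q(F)\ge1/2$. By Lemma \ref{lem:girsanov}, $\Prob(F)$ is bounded below uniformly over $\cC$.

On $F$ we have $\abs{x(t_1)}\le2$, and $r_a(t_1)\ge(q_aH-2)(1-1/H)\ge q_aH-3$ for every $a$. As $\sum_ar_a(t_1)=t_1$, the point $(r(t_1)/t_1,x(t_1)/\sqrt{t_1})$ is within $C_m/\sqrt H$ of $(q,0)$, where $C_m$ depends only on $m$. It lies in $U$ if $H$ is large.
\end{proof}

\begin{lemma}\label{lem:couple}
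There are a neighborhood $U\subset E_0$ of $y_\ast$ and $h>0$ such that $\tv{P_h(y,\cdot)-P_h(y',\cdot)}\le1/2$ for all $y,y'\in U$.
\end{lemma}

\begin{proof}
(\textbf{Step 1}). \emph{Linearization.} Let $\Pi$ be the orthogonal projection of $\R^m$ onto $\bm1^\perp$. For $b\ne a$, \eqref{def:p} gives
\[
\partial_{x_b}p_a(y_\ast)=-\kappa/m,\qquad\kappa\equiv m^{3/2}\int(\Phi')^2\Phi^{m-2}>0.
\]
Since $\sum_ap_a=1$, it follows that $\partial_xp(y_\ast)=\kappa\Pi$. For $m=1$ this holds with $\kappa\equiv1$. As $p$ is $C^1$, there is a closed ball $\mathcal B\subset\mathcal O$, of radius $2\varrho$ around $y_\ast$, on which
\begin{equation}\label{ineq:lin}
\big|p(r',x')-p(r,x)-\kappa\Pi(x'-x)\big|\le\frac\kappa8\abs{x'-x}+C\abs{r'-r}.
\end{equation}
On $\mathcal B$, the matrix $\Sigma$ is Lipschitz and $\Sigma^{-1}$ is bounded. Below, $C$ depends only on $p$ and $\mathcal B$.

\smallskip\noindent(\textbf{Step 2}). \emph{Feedback.} Fix $\tau\in(0,1)$, and let $\ell\equiv1+\tau-t$ be the remaining time. Let $Y$ solve \eqref{def:nat} from $Y(1)=y$. Let $Y'=(r',x')$ start from $y'$ and solve the same equation with the same $B$, but with an extra drift $f\,\dd t$ in $\dd x'$. Here
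\[
v\equiv\frac{r'-r}{\kappa\ell},\qquad\chi\equiv x'-x+3v,\qquad f\equiv-3\dot v-\frac{2\chi+v}\ell.
\]
Since $\dot v=v/\ell+(p(Y')-p(Y))/(\kappa\ell)$, the drift $f$ is a locally Lipschitz function of $(Y,Y')$ while $\ell>0$. The coordinates of $r$ and of $r'$ both sum to $t$, so $\Pi v=v$.

Put $V\equiv\abs v^2+\abs\chi^2$, and note that $\abs{x'-x}\le4\sqrt V$. As long as $Y,Y'\in\mathcal B$, \eqref{ineq:lin} gives
\[
\dot v=\frac{\Pi\chi-2v+\mathsf e}{\ell},\qquad\dd\chi=-\frac{2\chi+v}\ell\,\dd t+\big(\Sigma(Y')-\Sigma(Y)\big)\,\dd B,
\]
with an error $\abs{\mathsf e}\le(\frac12+C\ell)\sqrt V$. Moreover,
\begin{equation}\label{ineq:cost}
\abs{Y'-Y}^2\le CV,\qquad\abs{\Sigma(Y')^{-1}f}^2\le CV/\ell^2.
\end{equation}
In It\^o's formula for $V$ the cross terms cancel, because $\langle v,\Pi\chi\rangle=\langle v,\chi\rangle$. The drift of $V$ is therefore at most
\[
\frac{-4V+2\langle v,\mathsf e\rangle}\ell+CV\le\frac{(-3+C\ell)V}\ell\le-\frac{2V}\ell
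\]
if $\tau$ is small. Consequently
\[
\Xi\equiv\frac V\ell+\int_1^t\frac V{\ell^2}
\]
is a nonnegative local supermartingale as long as $Y,Y'\in\mathcal B$.

\smallskip\noindent(\textbf{Step 3}). \emph{Meeting.} Let $\zeta$ be the first time that $\abs{Y-y_\ast}\ge\varrho$ or $\Xi\ge\epsilon$, or $\zeta\equiv1+\tau$ if neither happens earlier. By \eqref{ineq:cost},
\[
\abs{Y'-Y}^2\le C\epsilon\ell\quad\text{before }\zeta,\qquad\int_1^\zeta\abs{\Sigma(Y')^{-1}f}^2\,\dd t\le C\epsilon.
\]
Fix $\epsilon$ with $C\epsilon<\min(\varrho^2,1/4)$. Then $Y'$ cannot leave $\mathcal B$ before $\zeta$, and it extends continuously to $\zeta$. From $\zeta$ on, set $f\equiv0$. Lemma \ref{lem:girsanov} with $\beta=-\Sigma(Y')^{-1}f$ gives a measure $\Q$ with $\tv{\Prob-\Q}\le1/4$, under which $Y'$ solves \eqref{def:nat}.

We have $\abs{r(t)-r(1)}\le\tau$ and $\E\sup_{t\le1+\tau}\abs{x(t)-x(1)}^2\le4\tau$. So we can fix $\tau$ so small that, whenever $\abs{y-y_\ast}\le\varrho/2$, the distance $\abs{Y-y_\ast}$ reaches $\varrho$ by time $1+\tau$ with probability at most $1/8$. Then choose $U$ within distance $\varrho/2$ of $y_\ast$, and so small that $\Xi(1)\le\epsilon/8$ for $y,y'\in U$. By the maximal inequality, $\Xi$ stopped at $\zeta$ reaches $\epsilon$ with probability at most $1/8$. Hence, with $\Prob$-probability at least $3/4$, we have $\zeta=1+\tau$ and therefore $Y'(1+\tau)=Y(1+\tau)$.

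The law of $Y(1+\tau)$ under $\Prob$ is thus within $1/4+1/4$ of the law of $Y'(1+\tau)$ under $\Q$. Take $h\equiv\log(1+\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Take $U$ and $h_2$ from Lemma \ref{lem:couple}. By Lemma \ref{lem:steer}, there are $h_1,\alpha>0$ such that, for each $y\in\cC$, the law $P_{h_1}(y,\cdot)$ has a component of mass $2\alpha$ carried by $U$. Applying $P_{h_2}$ to these components gives
\[
\tv{P_{h_1+h_2}(y,\cdot)-P_{h_1+h_2}(y',\cdot)}\le(1-2\alpha)+\alpha.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $m\ge2$. We show that, with probability of order at least $\psi(z_t)$, arm $1$ looks suboptimal until time $t/2$. The change of measure is that of Lai and Robbins \cite{LR85}, mixed over the drift as in \cite{RS70}.

\begin{lemma}\label{lem:trap}
Let $c>0$, and solve \eqref{def:nat} from $Y(1)=(u,w)\in E_0$ with $w_1<-cu_1$. Let $\tau\equiv\inf\{t\ge1:x_1(t)\ge-cr_1(t)\}$. Then $\liminf_{t\to\infty}\Prob(\tau>t/2)/\psi(z_t)>0$.
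\end{lemma}

\begin{proof}
By Lemma \ref{lem:knight}, $x_a=W_a(r_a)$, where the $(W_a(\rho))_{\rho\ge u_a}$ are independent Brownian motions with $W_a(u_a)=w_a$. Let $z$ be large. Constants may depend on $c,u,w,\Phi$, but not on $z$.

\smallskip\noindent(\textbf{Step 1}). \emph{An unlucky path.} Let $R\equiv\inf\{\rho\ge u_1:W_1(\rho)\le-z\sqrt\rho-2c-2\}$, and
\[
F_z'\equiv\big\{z/(4c)\le\sqrt R\le z/c,\ \ W_1(\rho)<-c\rho\text{ on }[u_1,R]\big\}.
\]
Let $\Q$ be the law under which $W_1$ has drift $-\lambda$, with $\lambda$ uniform on $[2c,3c]$. Under $\Q$, we have $z/\sqrt R\to\lambda$ almost surely as $z\to\infty$, and with positive probability $W_1(\rho)<-c\rho$ for all $\rho$. So $\liminf_z\Q(F_z')>0$. On $F'_z$, the likelihood ratio $\dd\Q/\dd\Prob$ at time $R$ is
\[
\frac1c\int_{2c}^{3c}e^{-\lambda(W_1(R)-w_1)-\lambda^2(R-u_1)/2}\,\dd\lambda\le C\int_\R e^{\lambda z\sqrt R-\lambda^2R/2}\,\dd\lambda\le\frac{Ce^{z^2/2}}{\sqrt R}\le\frac C{\psi(z)}.
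\]
Hence $\Prob(F'_z)\ge\psi(z)/C$. Let $F_z$ be the part of $F_z'$ on which
\begin{itemize}
\item $W_1<W_1(R)+1$ on $[R,R+1]$, and
\item $\abs{W_b(\rho)}\le M\rho^{2/3}$ for all $b\ne1$ and $\rho\ge u_b$.
\end{itemize}
For a large fixed $M$, independence and the strong Markov property give $\Prob(F_z)\ge\psi(z)/C$. On $F_z$ we have $z(\sqrt{R+1}-\sqrt R)\le2c$ and $z\sqrt R\ge cR$, so
\begin{equation}\label{ineq:trap}
W_1(\rho)<-c\rho\ \text{ on }[u_1,R+1],\qquad W_1(\rho)\le-z\sqrt\rho-1\ \text{ on }[R,R+1].
\end{equation}

\noindent(\textbf{Step 2}). \emph{On $F_z$, arm $1$ is slow.} Consider times $t$ with $r_1(t)\le R+1$. By \eqref{ineq:trap}, all of them precede $\tau$. Arm $1$ loses if its index $x_1/r_1+\mathsf Z_1/\sqrt{r_1}$ is below $-c$ and that of arm $2$ is above $-c$. Thus
\[
1-p_1\ge\Phi(0)\inf_{\rho>0}\bPhi(M\rho^{1/6}-c\sqrt\rho)>0.
\]
Hence some $b\ne1$ has $t/C\le r_b(t)\le t$. The index of this arm is at most $-t^{-1/4}$ with probability at most $\Phi(Mt^{1/6}-t^{1/4}/C)\le Ct^{-2}$, by (B2). Therefore
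\begin{equation}\label{ineq:slow}
\dot r_1=p_1\le\bPhi\Big(\frac{-W_1(r_1)-r_1t^{-1/4}}{\sqrt{r_1}}\Big)+\frac C{t^2}.
\end{equation}
Once $r_1\ge R/2$ we have $t\ge R/2$, so for large $z$ the last term contributes at most $1/2$ in total.

While $r_1\in[R/2,R]$, the argument of $\bPhi$ is at least $c\sqrt{r_1}/2\ge z/12$. Also $\bPhi(z/12)\le R^{-4}$ for large $z$, by (B2). Crossing $[R/2,R]$ thus takes time at least $(R-1)R^4/2\ge(R+1)^4$. From then on $r_1t^{-1/4}\le1$. So while $r_1\in[R,R+1]$, the first term in \eqref{ineq:slow} is at most $\bPhi(z)$, by \eqref{ineq:trap}. Crossing this last interval takes time at least $1/(2\bPhi(z))$. With $z=z_t$, we obtain $\tau>t/2$ on $F_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\nu$ is an invariant probability measure on $E_0$. Then $\nu(w_1<0)>0$. Otherwise, in the solution started from $\nu$, $x_1$ would be a nonnegative continuous local martingale. It would converge and have finite quadratic variation, so $r_1(t)/t\to0$ almost surely, contrary to stationarity.

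Hence $\Gamma\equiv\{-2c\le w_1/u_1<-c\}$ has $\nu(\Gamma)>0$ for some $c>0$. Start from $y\in\Gamma$, and observe \eqref{def:sde} at the times $k\log4$. If $k\ge1$ and $4^k<\tau$, then at the $k$-th observation
\[
w_1/u_1=2^kx_1(4^k)/r_1(4^k)<-2c.
\]
So the return time $N$ of this chain to $\Gamma$ is at least $\log_4\tau$. Since \eqref{cond:K} fails, Lemma \ref{lem:trap} gives
\[
\E_y\log\tau=\int_1^\infty\Prob_y(\tau>t)\,\frac{\dd t}t=\infty.
\]
Thus $\E_yN=\infty$ for every $y\in\Gamma$, which contradicts Lemma \ref{lem:kac}.

Finally, if $X_T$ converged weakly to a probability measure on $E_0$, then \eqref{cond:tight} would hold. Proposition \ref{prop:entrance} and the argument of Section \ref{subsec:conclude} would then produce an invariant probability measure.
\end{proof}

\appendix

\section{Technical tools}\label{sec:tools}

\begin{lemma}[Girsanov; {\cite[Chapter VIII]{RY99}}]\label{lem:girsanov}
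Let $B$ be a Brownian motion on a bounded time interval, and let $\beta$ be progressively measurable with $\int\abs\beta^2\dd t\le b$ for a constant $b$. Then $\dd\Q\equiv\exp(\int\beta\cdot\dd B-\frac12\int\abs\beta^2\dd t)\,\dd\Prob$ is a probability measure under which $B-\int\beta\,\dd t$ is a Brownian motion. Moreover $\tv{\Prob-\Q}\le\sqrt b/2$, and $\Prob(F)\ge e^{-b}\Q(F)^2$ for every event $F$.
\end{lemma}

The first bound is Pinsker's inequality with $\E\log(\dd\Prob/\dd\Q)\le b/2$. The second is the Cauchy--Schwarz inequality with $\E(\dd\Q/\dd\Prob)^2\le e^b$.

\begin{lemma}[Knight; {\cite[Chapter V, \S1]{RY99}}]\label{lem:knight}
Let $M_1,\dots,M_m$ be continuous local martingales started at $0$, with $\langle M_a,M_b\rangle=0$ for $a\ne b$. On an extension of the probability space there are independent standard Brownian motions $\beta_a$ with $M_a=\beta_a(\langle M_a\rangle)$.
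\end{lemma}

\begin{lemma}[Kac \cite{Kac47}]\label{lem:kac}
Let $\nu$ be an invariant probability measure of a Markov chain, and let $N\ge1$ be the first return time to a measurable set $\Gamma$. Then $\int_\Gamma\E_yN\,\nu(\dd y)\le1$.
\end{lemma}

\begin{lemma}[Anscombe; {\cite[Section 1.3]{Gut09}}]\label{lem:anscombe}
Let $\eta_i$ be i.i.d.\ with mean $0$ and variance $1$. If the random integers $N_T$ satisfy $N_T/n_T\to1$ in probability for some constants $n_T\to\infty$, then $N_T^{-1/2}\sum_{i\le N_T}\eta_i\rightsquigarrow\mathcal N(0,1)$.
\end{lemma}

\end{document}
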